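# Sieve-based confidence bands of optimal width for Lévy densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process is observed at $n$ times with mesh $\Delta$, up to the horizon $T=n\Delta$. Figueroa-López [*Bernoulli* **17** (2011) 643–670] derived confidence bands for the Lévy density on an interval away from the origin, with a width that does not reach the order $n^{-1/3}$. We correct the coefficients of his sieve estimator and show that the result is uniformly close to the estimator based on the unobserved jumps. This gives a Gumbel limit for sieves of every degree, under a mesh condition that is optimal up to logarithms. It also gives, up to constants, the minimax width of honest bands for all large $T$ and all $\Delta$ below a fixed constant. No moments are assumed, and the Lévy measure needs a density only near the interval. For smoothness $\alpha$, the best width attainable from $n$ observations of a general Lévy process is of order $(\log n/n)^{\alpha/(2\alpha+3)}$.

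## 1. Introduction

### 1.1. Motivation and earlier work

Let $X$ be a Lévy process with triplet $(\gamma,\sigma^2,\nu)$. Suppose that $\nu$ has a density $s$ of smoothness $\alpha$ near an interval $D=[a,b]$ not containing $0$. If the jumps on $[0,T]$ were recorded, $s$ could be estimated uniformly on $D$ at the rate $(\log T/T)^{\alpha/(2\alpha+1)}$. We ask how much of this accuracy survives when only $X_\Delta,\dots,X_{n\Delta}$ are available.

Figueroa-López [6] treats the increments as if they were jumps and projects on piecewise polynomials with $m$ cells. His Theorem 4.1 and Corollary 4.2 give a Gumbel limit for the maximal deviation when the degree is $0$ or $1$. The treatment of the bias requires $Tm\Delta^2\log m\to0$, which keeps the bands wider than $n^{-1/3}$. Konakov and Panov [10] extended the limit theorem to all degrees and to other bases, with the same discretization term; see also [11]. Kato and Kurisu [9] constructed bootstrap bands around a spectral estimator, under moment conditions and for a mesh that decreases fast enough.

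More is known about estimation. Logarithmic rates at fixed mesh go back to Neumann and Reiß [12]. High or arbitrary frequencies are studied in [4, 5, 8, 14], and Coca [3] gives minimax rates at all frequencies for compound Poisson processes. The closest uniform bounds are those of Trabs [18] and Steffen [17], who assume local smoothness and more than four moments. When the characteristic function decays exponentially, as it does with a Brownian part, [17] gives a logarithmic rate at low frequency. At sufficiently high frequency it gives the rate $T^{-\alpha/(2\alpha+2)}$. We know of no earlier matching upper and lower bounds, jointly in $T$ and $\Delta$, for the classes considered below.

### 1.2. The statistical problem and the main results

Fix a bounded open interval $U\supset D$ with $0\notin\overline U$, and numbers $\alpha>0$, $\beta\in(0,2]$, $L\ge1$.

**Definition 1.1.** $\mathcal P$ is the set of laws of Lévy processes such that:

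- **(A1)** on $U$, the measure $\nu$ has a density $s$ with $\|s\|_{C^\alpha(U)}\le L$;
- **(A2)** $\sigma^2u^2+\int(1\wedge u^2x^2)\,\nu(dx)\le Lu^\beta$ for all $u\ge1$.

The subset $\mathcal P_b$ consists of the laws that also satisfy

- **(A3)** $\nu(dx)\le L(1+|x|^{-3})\,dx$ on $\mathbb R\setminus\{0\}$.

Here $C^\alpha$ is the usual Hölder norm, involving derivatives up to order $\lceil\alpha\rceil-1$. *Every* Lévy process satisfies (A2) with $\beta=2$ and some $L$. Smaller values of $\beta$ describe pure-jump processes with fewer small jumps. Condition (A3) quantifies the assumption of [6] that the Lévy density is bounded away from the origin.

We write $\mathcal Q$ for either class, and we call the case $\mathcal Q=\mathcal P$, $\beta<1$ *exceptional*. Throughout, $0<\Delta\le1/(4L)$ and $\|\cdot\|_D$ is the supremum norm on $D$.

Fix an integer $k\ge\alpha-1$. Divide $D$ into cells $I_1,\dots,I_m$ of length $\delta=(b-a)/m$, with endpoints $x_i=a+i\delta$. Let $Q_j$ be the Legendre polynomials, normalized by $Q_j(1)=1$. The functions
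$$f_{ij}(x)=\sqrt{\frac{2j+1}{\delta}}\;Q_j\Big(\frac{2(x-x_{i-1})}{\delta}-1\Big)\mathbf 1_{I_i}(x),\qquad 1\le i\le m,\ 0\le j\le k,$$
form an orthonormal basis of the sieve of [6]. The orthogonal projection $\Pi$ on this sieve is bounded in the supremum norm, uniformly in $m$, and it reproduces polynomials of degree $k$. Hence
$$\|\Pi s-s\|_D\le Cm^{-\alpha}.\tag{1.1}$$
Unless stated otherwise, positive constants $c,C$ depend only on $\alpha,\beta,L,D,U,k$ and on the cutoff $w$ fixed below.

Our main result, Theorem 4.1, is that outside the exceptional case the minimax width of an honest band has the order
$$\Big(\frac{\log T}{T}\Big)^{\alpha/(2\alpha+1)}+\bigg(\frac{\Delta}{\log\big(\mathrm e+\Delta\,(T/\log T)^{\beta/(2\alpha+1)}\big)}\bigg)^{\alpha/\beta}.$$
The exceptional case is also settled, and a third regime appears there. Theorem 3.1 gives the Gumbel limit, and hence bands of asymptotically exact level. At the optimal resolution, and ignoring logarithms, it permits $\Delta\ll T^{-\beta/(2\alpha+1)}$. The condition of [6] amounts to $\Delta\ll T^{-(\alpha+1)/(2\alpha+1)}$.

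Section 2 defines the estimator and compares it with the one based on the jumps. Section 3 gives the limit theorem, and Section 4 treats optimal width. Section 5 contains examples. The proofs are in three appendices.

## 2. A corrected estimator and a comparison with the jumps

Let $\psi$ be the characteristic exponent of $X$ and $\phi=\mathrm e^{\Delta\psi}$. Let $Y_1,\dots,Y_n$ be the observed increments and $\phi_n(u)=n^{-1}\sum_r\mathrm e^{\mathrm iuY_r}$. Put
$$\vartheta=\big(1+\sup\nolimits_{x\in U}|x|\big)^{-1},\qquad q(x)=2(1-\cos\vartheta x).$$
Then $q$ is bounded below by a positive constant on $U$. The Lévy–Khintchine formula gives
$$\Psi(u):=2\psi(u)-\psi(u+\vartheta)-\psi(u-\vartheta)=\int\mathrm e^{\mathrm iux}\mu(dx),\qquad \mu:=\sigma^2\vartheta^2\delta_0+q\nu,\tag{2.1}$$
where $\delta_0$ is the unit mass at $0$. By (A2), $\mu(\mathbb R)\le4L$, so $|\Delta\Psi|\le1$.

With $\operatorname{Log}$ denoting the principal branch, define
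$$\hat\Psi(u)=\frac1\Delta\operatorname{Log}\frac{\phi_n(u)^2}{\phi_n(u+\vartheta)\,\phi_n(u-\vartheta)}$$
when this logarithm exists and has modulus at most $2$. Otherwise put $\hat\Psi(u)=0$.

Fix an even $C^\infty$ function $w:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Our estimator is
$$\hat s=\hat s_{m,h}:=\Pi\bar s_h,\qquad \bar s_h(x):=\frac1{2\pi q(x)}\int\mathrm e^{-\mathrm iux}w(hu)\hat\Psi(u)\,du.\tag{2.2}$$

The pilot $\bar s_h$ follows the spectral method of [1, 12], and we linearize it by deconvolution as in [9, 13, 18]. Those works on general Lévy processes differentiate $\psi$, which calls for moments. We take differences instead, a device borrowed from the classical uniqueness proof for the Lévy–Khintchine representation [15, Section 8].

The benchmark is the projection estimator of [7], which uses the unobserved jumps:
$$\tilde s=\sum_{i,j}\tilde\theta_{ij}f_{ij},\qquad\tilde\theta_{ij}=\frac1T\sum_{0<t\le T}f_{ij}(X_t-X_{t-}).$$
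It satisfies $\mathbb E\tilde s=\Pi s$. The following comparison is the basis of all our upper bounds.

**Proposition 2.1.** *Suppose that $m\ge2$, $mh\le1$ and $\ell:=\Delta h^{-\beta}\ge1$. Put $\eta=(mh)^{\beta/2}$. There are constants $C$ and $C_*\ge1$ such that, for every law in $\mathcal Q$,*
$$\mathbb E\|\hat s-\tilde s\|_D\le Ch^\alpha+\mathrm e^{C_*\ell}\bigg(\sqrt{\frac{\eta\,m\log m}{T}}+\frac{m\log m}{T}+\frac m{\sqrt n}\bigg).\tag{2.3}$$
*Outside the exceptional case, the term $m/\sqrt n$ can be omitted.*

## 3. The limit law of the maximal deviation

Put
$$a_m=\sqrt{2\log m},\qquad b_m=a_m-\frac{\log\log m+\log4\pi}{2a_m}.$$
Let $\kappa'=2$ if $k=0$, and $\kappa'=4$ if $k\ge1$.

**Theorem 3.1.** *Take $h=\Delta^{1/\beta}$, and let $T,m\to\infty$ in such a way that*
$$\text{(i) }\ \Delta m^\beta\log^4m\to0,\qquad\text{(ii) }\ \frac{m\log^3m}{T}\to0,\qquad\text{(iii) }\ \frac{T\log m}{m^{1+2\alpha}}\to0.$$
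*In the exceptional case, assume also that $\Delta m\log m\to0$. Then, for every $y\in\mathbb R$ and $s_0>0$,*
$$\mathbb P\bigg(a_m\bigg\{\frac{\sqrt{T\delta}}{k+1}\sup_{x\in D}\frac{|\hat s(x)-s(x)|}{\sqrt{s(x)}}-b_m\bigg\}\le y\bigg)\longrightarrow\exp(-\kappa'\mathrm e^{-y}),$$
*uniformly over the laws in $\mathcal Q$ with $\inf_Ds\ge s_0$.*

**Corollary 3.2.** *Let $\tau\in(0,1)$ and define $y_\tau$ by $\exp(-\kappa'\mathrm e^{-y_\tau})=1-\tau$. Under the same conditions, the probability that*
$$s(x)\in\bigg[\hat s(x)\pm(k+1)\Big(b_m+\frac{y_\tau}{a_m}\Big)\sqrt{\frac{\hat s(x)\vee0}{T\delta}}\;\bigg]\quad\text{for all }x\in D\tag{3.1}$$
*tends to $1-\tau$, with the same uniformity.*

For $k\le1$ the limit and the normalization are those of [6]. For general $k$, the role of the cell endpoints in the limit was found in [10]. What is new here is the range of meshes and the absence of global assumptions. With $\beta=2$, the band (3.1) requires no knowledge of $\sigma$, of $L$, or of the behaviour of $\nu$ outside $U$.

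## 4. Confidence bands of optimal width

Put $h_0=(\log T/T)^{1/(2\alpha+1)}$ and
$$h_1=\begin{cases}h_0\vee n^{-1/(2\alpha+2)}&\text{in the exceptional case,}\\ h_0&\text{otherwise.}\end{cases}$$
Define
$$\lambda=\frac{\Delta}{h_1^\beta},\qquad h_*=h_1\vee\Big(\frac{\Delta}{\log(\mathrm e+\lambda)}\Big)^{1/\beta}.$$
The *width* of a band is the supremum over $D$ of the lengths of its intervals.

**Theorem 4.1.** *For every $\tau\in(0,\frac12)$ there are $c,C,T_0>0$, where $c$ and $T_0$ may also depend on $\tau$, such that the following holds for all $T\ge T_0$ and all $\Delta\le1/(4L)$.*

*(a) For the choice of $m$ and $h$ given in (C.1),*
$$\sup_{\mathcal Q}\mathbb E\|\hat s-s\|_D\le Ch_*^\alpha.$$
*In particular, the band $\hat s\pm C\tau^{-1}h_*^\alpha$ covers $s$ on $D$ with probability at least $1-\tau$ under every law in $\mathcal Q$.*

*(b) For every estimator $\check s$ based on $X_\Delta,\dots,X_{n\Delta}$, some law in $\mathcal Q$ satisfies*
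$$\mathbb P\big(\|\check s-s\|_D\ge ch_*^\alpha\big)\ge1-\tau.$$
*In particular, if a band has coverage at least $1-\tau$ throughout $\mathcal Q$, then under some law in $\mathcal Q$ its width is at least $2ch_*^\alpha$ with probability at least $1-2\tau$.*

**Corollary 4.2.** *Outside the exceptional case, the following statements hold.*

1. *The continuous-time rate $h_0^\alpha$ is attainable if and only if $\Delta=O\big((\log T/T)^{\beta/(2\alpha+1)}\big)$.*
2. *For given $n$, the smallest minimax width over all meshes has the order $(\log n/n)^{\alpha/(2\alpha+1+\beta)}$. It is attained at $\Delta\asymp(\log n/n)^{\beta/(2\alpha+1+\beta)}$.*
3. *For every scheme with $\Delta\to0$ and $T\to\infty$, the band (3.1) can be tuned, possibly on a subsample, to have asymptotically exact level and width $O_P(h_*^\alpha\log^CT)$. This holds uniformly over $\inf_Ds\ge s_0$.*

*In the exceptional case, the smallest minimax width for given $n$ has the order $n^{-\alpha/(2\alpha+2)}$.*

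**Remark 4.3.**

(1) The third regime is caused by pairs of jumps that lie outside $U$ and whose sum falls in one small part of $D$. When $\beta<1$, condition (A3) therefore changes the answer.

(2) Condition (i) of Theorem 3.1 is optimal up to a power of $\log m$. Take $T\asymp m^{2\alpha+1}/\log^2m$ and $\Delta=m^{-\beta}\log^pm$, with $p>3\beta/(2\alpha)$. Then (ii) and (iii) hold, but $h_*^\alpha\gg\sqrt{m\log m/T}$. The laws used to prove Theorem 4.1(b) have $\inf_Ds\ge c$. So, for small $s_0$, no estimator satisfies the conclusion of Theorem 3.1. We do not determine the exact logarithmic power.

(3) The band of Theorem 4.1(a) is conservative and uses $\alpha,\beta,L$. We make no claim about sharp constants or adaptation.

## 5. Examples

*General processes.* Take $\beta=2$. Any Brownian part, any small jumps and any tails are allowed, and $\nu$ may be singular outside $U$. The optimal exponent of $n$ is $\alpha/(2\alpha+3)$. It exceeds $1/3$ for $\alpha>3$ and tends to $1/2$ as $\alpha\to\infty$.

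*Stable and tempered stable processes.* A process of index $\beta\in(0,2)$ without Brownian part belongs to $\mathcal P_b$ for that $\beta$ and suitable $L$. The exponent is $\alpha/(2\alpha+1+\beta)$.

*Variance gamma processes.* These are the models simulated in [6]. They belong to $\mathcal P_b$ for every $\beta>0$, with $L$ depending on $\beta$. Thus any mesh $\Delta=T^{-\varepsilon}$, $\varepsilon>0$, yields bands of the continuous-time width. The corresponding estimation rate appears in [17].

## Appendix A: Proof of Proposition 2.1

In this appendix $A$ denotes a quantity of the form $\mathrm e^{C\ell}$, which may change from line to line. Since $\ell\ge1$, it absorbs constants and powers of $\ell$. We shall use
$$h^\beta\le\Delta\le\ell\eta,\qquad mh\le\eta\le1,\qquad\nu(|z|>x)\le Lx^{-\beta}\quad(0<x\le1).\tag{A.1}$$

Let $\nu_0,\nu_1,\nu_2$ be the restrictions of $\nu$ to $[-h,h]\setminus U$, to $[-h,h]^c\setminus U$ and to $U$. The total masses of the last two satisfy $\Delta\|\nu_1\|\le L\ell$ and $\|\nu_2\|\le C$.

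A change of drift affects neither $\hat s$ nor $\tilde s$. We may therefore assume that
$$X_\Delta=M+Z+J$$
with independent terms. Here $M$ is the Brownian part plus the compensated jumps governed by $\nu_0$. The variables $Z$ and $J$ are the sums of the jumps governed by $\nu_1$ and $\nu_2$.

The logarithm of the characteristic function of $M/h$ is
$$\chi(v)=-\frac{\Delta\sigma^2v^2}{2h^2}+\Delta\int\Big(\mathrm e^{\mathrm ivz/h}-1-\frac{\mathrm ivz}h\Big)\nu_0(dz).$$
By (A2) at $u=1/h$, we have $\Delta h^{-2}\big(\sigma^2+\int z^2\nu_0(dz)\big)\le L\ell$. Hence $\chi$ and all its derivatives are bounded by $C\ell$ on $[-4,4]$. In particular, $\mathbb E|M/h|^6\le A$.

Let $V,V'$ have density proportional to $(1+|y|)^{-8}$, and let $Z'$ be a copy of $Z$. Take these three variables independent of each other and of $X$. Put
$$W_0=M+Z+Z'+hV,\qquad W=W_0+hV',\qquad p_i=\mathbb P(W\in I_i).$$

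**Lemma A.1.**

*(a) $\mathbb E(1\wedge m|W_0|)+\mathbb E(1\wedge m|W|)\le A\eta$.*

*(b) $\sum_ip_i\le A\Delta^2$. Under (A3), $p_i\le A\Delta^2/m$ for every $i$.*

*Proof.* Write $W=R+(Z+Z')$. Then $\mathbb E|R|^6\le Ah^6$, and $Z+Z'$ is compound Poisson with Lévy measure $2\Delta\nu_1$.

(a) By subadditivity and (A.1),
$$\mathbb E(1\wedge m|W|)\le Amh+2\Delta\int_0^1\nu_1(|z|>x/m)\,dx\le Amh+2L\ell\int_0^1\Big(1\wedge\frac{mh}x\Big)^\beta dx.$$
For $\beta\le1$, bound the last integrand by $(mh/x)^{\beta/2}$. For $\beta>1$, the integral is at most $Cmh$. In both cases the total is at most $A\eta$. The same argument applies to $W_0$.

(b) Let $d=1\wedge\operatorname{dist}(D,U^c)$. Markov's inequality and (A.1) give
$$\mathbb P(|R|>d/3)\le Ah^6\le A\Delta^2/m.$$

Suppose that $|R|\le d/3$, that $W\in D$, and that $Z+Z'$ consists of $r$ jumps. These jumps lie in $U^c$, and so does $0$. If at most one of them exceeded $d/(3r)$ in modulus, $W$ would lie within $2d/3$ of $U^c$. This is impossible, so $r\ge2$ and at least two jumps lie in $E_r=\{|z|>d/(3r)\}$. For a Borel set $B\subset D$ it follows that
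$$\mathbb P(W\in B,\ |R|\le d/3)\le\sum_{r\ge2}\frac{(2\Delta)^r}{r!}\binom r2\|\nu_1\|^{r-2}\,\nu(E_r)\,\sup_y\nu\big(E_r\cap(B-y)\big).$$
We have $\nu(E_r)\le Cr^2$ and $\Delta\|\nu_1\|\le L\ell$. For $B=D$ the sum is therefore at most $A\Delta^2$. Under (A3) and for $B=I_i$, the supremum is at most $Cr^3/m$, so the sum is at most $A\Delta^2/m$. ∎

Let $K(x)=(2\pi)^{-1}\int\mathrm e^{-\mathrm iux}w(u)\,du$ and $K_h=h^{-1}K(\cdot/h)$. The function $K$ is an even Schwartz function of integral $1$, and its moments of positive order vanish. For a function $g$, write $\mathcal Fg(u)=\int\mathrm e^{-\mathrm iux}g(x)\,dx$.

Fix $f=f_{ij}$. Let $g=f/q$ on $I_i$ and $g=0$ elsewhere. Then $g$ is supported in one cell, and both its supremum and its total variation are at most $C\sqrt m$. Consequently,
$$\|g\|_1\le\frac C{\sqrt m},\quad\|g\|_2\le C,\quad|\mathcal Fg(u)|\le\frac{C\sqrt m}{m+|u|},\quad\|g(\cdot+y)-g\|_2^2\le C(1\wedge m|y|).\tag{A.2}$$
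Define
$$F=q\cdot(K_h*g),\qquad G(y)=\frac1{2\pi}\int\frac{\mathcal FF(u)}{\phi(u)}\,\mathrm e^{\mathrm iuy}\,du,\qquad S_f=\sum_{0<t\le\Delta}f(X_t-X_{t-}).$$
The transform $\mathcal FF$ vanishes outside $[-2/h,2/h]$. The next lemma says that the function $G$ of one increment reproduces the sum of $f$ over the jumps hidden in that increment.

**Lemma A.2.** *We have $\|G\|_\infty\le A\sqrt m$ and $\mathbb E\big(G(X_\Delta)-S_f\big)^2\le A(\Delta\eta+mp_i)$.*

*Proof.* **Step 1: inverting the three factors of $\phi$.** Let $\rho_0$ be the signed measure with characteristic function $w(hu/4)\mathrm e^{-\chi(hu)}$. Eight integrations by parts bound its density by $Ah^{-1}(1+|z|/h)^{-8}$. For $l=1,2$, put
$$\rho_l=\mathrm e^{\Delta\|\nu_l\|}\sum_{r\ge0}\frac{(-\Delta)^r}{r!}\,\nu_l^{*r}.$$
The characteristic functions of $\rho_1$ and $\rho_2$ are the reciprocals of those of $Z$ and $J$. Since $w(hu/4)=1$ on the support of $\mathcal FF$,
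$$G(y)=\int F(y+z)\,(\rho_0*\rho_1*\rho_2)(dz).$$

The measure $\rho=\rho_0*\rho_1$ has total mass $1$, and $|\rho|$ is at most $A$ times the law of $hV+Z'$. The measure $\rho_2$ equals $\mathrm e^{\Delta\|\nu_2\|}\delta_0$ plus a measure whose density is bounded by $C\Delta$. Also $\|F\|_\infty\le C\sqrt m$ and $\|F\|_1\le C$.

This proves the bound on $\|G\|_\infty$. It also shows that $G_0(y):=\int F(y+z)\rho(dz)$ satisfies
$$\big\|G-\mathrm e^{\Delta\|\nu_2\|}G_0\big\|_\infty\le A\Delta.$$
Now $\mathbb ES_f^2\le C\Delta$ and $\Delta^2\le A\Delta\eta$. It therefore suffices to prove the second bound with $G_0$ in place of $G$.

**Step 2: reduction to the auxiliary variables.** The signed measure $\rho(dz)K_h(z')\,dz'$ has mass $1$, so
$$G_0(X_\Delta)-S_f=\iint\big[q(X_\Delta+z)\,g(X_\Delta+z+z')-S_f\big]\,\rho(dz)K_h(z')\,dz'.$$
Its variation is at most $A$ times the law of $(hV+Z',hV')$. By the Cauchy–Schwarz inequality,
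$$\mathbb E\big(G_0(X_\Delta)-S_f\big)^2\le A\,\mathbb E\Gamma^2,\qquad\Gamma:=q(J+W_0)\,g(J+W)-S_f.$$
The pair $(W_0,W)$ is independent of the jumps in $U$, which determine $J$ and $S_f$.

**Step 3: conditioning on the number $N$ of jumps in $U$.** If $N=0$, then $\Gamma^2\le Cm\mathbf 1_{\{W\in I_i\}}$. This case contributes at most $Cmp_i$.

If $N=1$, we use $f=qg$, the Lipschitz continuity of $q$, (A.2) and Lemma A.1(a):
$$\begin{aligned}\mathbb E[\Gamma^2;N=1]&\le L\Delta\,\mathbb E\int\big[q(z+W_0)g(z+W)-q(z)g(z)\big]^2dz\\&\le C\Delta\,\mathbb E\big[(1\wedge m|W|)+(1\wedge|W_0|)\big]\le A\Delta\eta.\end{aligned}$$

Given $N=r\ge2$, both $J$ and each single jump have densities bounded by $L/\|\nu_2\|$. Hence $\mathbb E[\Gamma^2\mid N=r]\le Cr^2/\|\nu_2\|$. Summing against the Poisson weights gives $\mathbb E[\Gamma^2;N\ge2]\le C\Delta^2\le A\Delta\eta$. ∎

We use Bernstein's inequality in the following form [2, Chapter 2]. Consider $N_0\ge2$ centred sums, each of $n$ independent copies of a variable $\Xi$. Suppose that each such variable satisfies $\mathbb E|\Xi|^r\le r!\,vB^{r-2}$ for all integers $r\ge2$. Then the expected maximum modulus of the sums is at most
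$$C\big(\sqrt{nv\log N_0}+B\log N_0\big).\tag{A.3}$$

**Proof of Proposition 2.1.** The coefficient of $f=f_{ij}$ in $\hat s$ is
$$\hat\theta_{ij}=\frac1{2\pi}\int\mathcal Fg(u)\,w(hu)\,\hat\Psi(u)\,du.$$
Write $\theta_{ij}=\int fs$.

*Bias.* Replacing $\hat\Psi$ by $\Psi$ gives $\int g\,(K_h*\mu)$. On $U$, the measure $\mu$ has the density $qs$, whose $C^\alpha$ norm is at most $C$. Outside $U$ it has mass at most $4L$. Taylor's formula and the rapid decay of $K$ yield $\|K_h*\mu-qs\|_D\le Ch^\alpha$. Thus
$$\Big|\int g\,(K_h*\mu)-\theta_{ij}\Big|\le Ch^\alpha/\sqrt m.$$

*Linearization.* Put $\epsilon(u)=\phi_n(u)/\phi(u)-1$. Let $\bar\epsilon(u)$ be the largest of $|\epsilon(u)|$, $|\epsilon(u+\vartheta)|$ and $|\epsilon(u-\vartheta)|$. We claim that
$$\big|\Delta(\hat\Psi-\Psi)(u)-\{2\epsilon(u)-\epsilon(u+\vartheta)-\epsilon(u-\vartheta)\}\big|\le C\bar\epsilon(u)^2.\tag{A.4}$$
If $\bar\epsilon\le1/8$, the number
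$$\Delta\Psi(u)+2\operatorname{Log}(1+\epsilon(u))-\operatorname{Log}(1+\epsilon(u+\vartheta))-\operatorname{Log}(1+\epsilon(u-\vartheta))$$
has modulus at most $1+4/7<2$. It therefore equals $\Delta\hat\Psi(u)$, and (A.4) follows by Taylor expansion. If $\bar\epsilon>1/8$, the left side of (A.4) is at most $3+4\bar\epsilon\le C\bar\epsilon^2$.

By (A2), $-\operatorname{Re}\psi(u)\le2L(1\vee|u|)^\beta$. For $|u|\le2/h$ we obtain
$$\mathbb E|\epsilon(u)|^2=\frac{|\phi(u)|^{-2}-1}{n}\le\frac{A\Delta(1+|u|)^\beta}{n}.$$
By (A.2), the remainder in (A.4) contributes to all the $\hat\theta_{ij}$ an error bounded by the single variable
$$\frac C\Delta\int_{|u|\le1/h}\frac{\sqrt m}{m+|u|}\,\bar\epsilon(u)^2\,du.$$
Its expectation is at most $A\sqrt m\,h^{-\beta}/n\le A\sqrt m/T$.

*The linear term.* Since $q(y)=2-\mathrm e^{\mathrm i\vartheta y}-\mathrm e^{-\mathrm i\vartheta y}$, a change of variables shows that the term in braces in (A.4) contributes
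$$\frac1{2\pi\Delta}\int\mathcal FF(u)\,\epsilon(u)\,du=\frac1T\sum_{r=1}^n\big(G(Y_r)-\mathbb EG(Y_r)\big).$$
Subtracting $\tilde\theta_{ij}-\theta_{ij}$ leaves $T^{-1}$ times a centred sum of $n$ independent copies of $\Xi=G(X_\Delta)-S_f$.

First consider the cells with $mp_i\le\Delta\eta$, or all cells if (A3) holds. For these, $\mathbb E\Xi^2\le A\Delta\eta$ by Lemmas A.1(b) and A.2. Moreover $|\Xi|\le A\sqrt m(1+N_i)$, where $N_i$ counts the jumps in $I_i$ and is Poisson with mean at most $C\Delta/m$. We have
$$\mathbb E[(1+N_i)^r;N_i\ge2]\le r!\,\mathbb E[\mathrm e^{1+N_i};N_i\ge2]\le Cr!\,(\Delta/m)^2.$$
Separating $N_i\le1$ from $N_i\ge2$ gives $\mathbb E|\Xi|^r\le r!\,(A\Delta\eta)(A\sqrt m)^{r-2}$. By (A.3), the expected maximum of the normalized sums over these cells is at most
$$A\bigg(\sqrt{\frac{\eta\log m}T}+\frac{\sqrt m\log m}T\bigg).$$

For the remaining cells, $\mathbb E\Xi^2\le Amp_i$. Bounding the maximum by the Euclidean norm and using Lemma A.1(b), the expected maximum over these cells is at most
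$$\frac AT\Big(nm\sum_ip_i\Big)^{1/2}\le A\sqrt{m/n}.$$

Finally, $\|\hat s-\tilde s\|_D\le C\sqrt m\max_{i,j}|\hat\theta_{ij}-\tilde\theta_{ij}|$. This proves (2.3), and proves it without the last term under (A3). If $\beta\ge1$, then $m\Delta\le\ell mh\le\ell\eta$. Hence $m/\sqrt n\le\sqrt{\ell\eta m/T}$, and the last term is absorbed by the first one in the bracket. ∎

Applying (A.3) to $\Xi=S_f$, with $v=C\Delta$ and $B=C\sqrt m$, also gives
$$\mathbb E\|\tilde s-\Pi s\|_D\le C\bigg(\sqrt{\frac{m\log m}T}+\frac{m\log m}T\bigg).\tag{A.5}$$

## Appendix B: Proofs of the limit theorem and its corollary

For $x\in[-1,1]$, put
$$\mathbf v(x)=\frac1{k+1}\big(\sqrt{2j+1}\,Q_j(x)\big)_{0\le j\le k}.$$
Then $|\mathbf v(x)|\le1$. The set $\mathcal E=\{\pm\mathbf v(1),\pm\mathbf v(-1)\}$ consists of $\kappa'$ distinct unit vectors. Write $|\xi|_*=\sup_x|\langle\xi,\mathbf v(x)\rangle|$ for $\xi\in\mathbb R^{k+1}$.

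**Lemma B.1.** *There is $\varepsilon>0$ with the following property. If $u>0$ and $|\xi|\le(1+\varepsilon)u$, then $|\xi|_*>u$ holds if and only if $\langle\xi,\mathbf e\rangle>u$ for some $\mathbf e\in\mathcal E$. Such an $\mathbf e$ is unique.*

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. Since $Q_1(x)=x$, we have $|\mathbf v(x)|<1$ for $|x|<1$. Suppose that $|\xi|_*>u$. By compactness, $\xi/|\xi|$ is then as close as we wish to a point of $\mathcal E$, provided that $\varepsilon$ is small. By symmetry we may take this point to be $\mathbf v(1)$. The polynomial
$$p(x)=\langle\mathbf v(1),\mathbf v(x)\rangle=(k+1)^{-2}\sum_{j=0}^k(2j+1)Q_j(x)$$
satisfies $|p|<1$ on $[-1,1)$, $p(1)=1$ and $p'(1)>0$. Every polynomial of degree at most $k$ close enough to $p$ therefore attains its maximum modulus at $1$, with a positive value. Thus $\langle\xi,\mathbf v(1)\rangle=|\xi|_*>u$.

The converse is clear. Uniqueness holds because $\langle\xi,\mathbf e\rangle>u$ forces $\xi/|\xi|$ to be close to $\mathbf e$. ∎

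We need the following Cramér-type estimate [16, Lemma 2.3], in which $\Phi$ is the standard normal distribution function. Let $\zeta$ have mean $0$ and variance $1$, and let its $r$th cumulant have modulus at most $r!\,\varrho^{r-2}$ for all $r\ge3$. Then
$$\frac{\mathbb P(\zeta>x)}{1-\Phi(x)}\longrightarrow1\qquad\text{uniformly as }\varrho(1+x)^3\to0,\ x\ge0.\tag{B.1}$$

**Proof of Theorem 3.1.** Constants may now depend on $s_0$. We have $\ell=1$ and $\eta=(\Delta m^\beta)^{1/2}$, and $mh\le1$ eventually. By (1.1) and Proposition 2.1,
$$\begin{aligned}\sqrt{\frac{T\log m}m}\;\mathbb E\big\|(\hat s-s)-(\tilde s-\Pi s)\big\|_D\le C\bigg(&\sqrt{\frac{T\log m}{m^{1+2\alpha}}}+(\Delta m^\beta)^{1/4}\log m\\&+\sqrt{\frac{m\log^3m}T}+\sqrt{\Delta m\log m}\bigg).\end{aligned}$$
The last term is present only in the exceptional case. The right side tends to zero, so it suffices to prove the theorem for $\tilde s-\Pi s$.

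On $I_i$ we have $s(x)/s(x_{i-1})=1+O(m^{-(\alpha\wedge1)})$, and $a_mb_m\,m^{-(\alpha\wedge1)}\to0$. We may thus replace $s(x)$ in the denominator by $s(x_{i-1})$. The normalized supremum then equals $\max_i|\xi_i|_*$, where
$$\xi_i=\sqrt{T/s(x_{i-1})}\,\big(\tilde\theta_{ij}-\theta_{ij}\big)_{0\le j\le k}.$$

The $\xi_i$ are independent, since they are integrals of the jump measure over disjoint sets. Each is a centred compound Poisson vector. Its jumps are bounded by $C\sqrt{m/T}$, and its covariance matrix is the identity plus $O(m^{-(\alpha\wedge1)})$.

For a unit vector $\mathbf e$, the standardized version of $\langle\xi_i,\mathbf e\rangle$ therefore satisfies the cumulant condition with $\varrho=C\sqrt{m/T}$. By (ii) and (B.1),
$$\mathbb P(\langle\xi_i,\mathbf e\rangle>x)=(1+o(1))(1-\Phi(x)),\tag{B.2}$$
uniformly in $i$, in $\mathbf e$, in the law, and in $0\le x\le C\sqrt{\log m}$.

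Let $u_m=b_m+y/a_m$, so that $m(1-\Phi(u_m))\to\mathrm e^{-y}$. Choose a finite set of unit vectors such that $|\xi|>(1+\varepsilon)u$ implies $\langle\xi,\mathbf e\rangle>(1+\varepsilon/2)u$ for one of them. Then (B.2) gives $\mathbb P(|\xi_i|>(1+\varepsilon)u_m)=o(1/m)$. Lemma B.1 and (B.2) now yield
$$\mathbb P(|\xi_i|_*>u_m)=\sum_{\mathbf e\in\mathcal E}\mathbb P(\langle\xi_i,\mathbf e\rangle>u_m)+o(1/m)=\frac{\kappa'\mathrm e^{-y}+o(1)}m.$$
The theorem follows by independence. ∎

**Proof of Corollary 3.2.** Theorem 3.1 and (ii) give
$$\|\hat s/s-1\|_D=O_P\big(\sqrt{m\log m/T}\big)=o_P(1/\log m).$$
Since $a_mb_m=O(\log m)$, replacing $\sqrt s$ by $\sqrt{\hat s\vee0}$ in the denominator does not change the limit. ∎

## Appendix C: Proofs of the optimality results

The function $x\mapsto x/\log(\mathrm e+xh_1^{-\beta})$ is increasing, and $n\ge T$. Hence $h_*\to0$ as $T\to\infty$, uniformly in $\Delta$.

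**Proof of Theorem 4.1(a).** Choose
$$\ell=1\vee\frac{\log(\mathrm e+\lambda)}{8C_*},\qquad h=(\Delta/\ell)^{1/\beta},\qquad\bar h=h\vee h_1,\qquad m=\lfloor1/\bar h\rfloor.\tag{C.1}$$
Then $\bar h\le Ch_*$, and Proposition 2.1 applies for large $T$. Since $\log m\le\log T$,
$$\frac{m\log m}T\le\frac{h_0^{2\alpha+1}}{\bar h}\le\bar h^{2\alpha}\,\frac{h_1}{\bar h}\le1.$$
In the exceptional case we also have $m/\sqrt n\le h_1^{\alpha+1}/\bar h\le\bar h^\alpha(h_1/\bar h)$. By (1.1), (2.3) and (A.5),
$$\mathbb E\|\hat s-s\|_D\le C\bar h^\alpha\big\{1+\mathrm e^{C_*\ell}(h_1/\bar h)^{1/2}\big\}.$$
The factor in braces is bounded if $\ell=1$. If $\ell>1$, then $\mathrm e^{C_*\ell}=(\mathrm e+\lambda)^{1/8}$ and $(h_1/h)^\beta=\ell/\lambda$. It follows that $(h_1/\bar h)^{1/2}\le(1\wedge\ell/\lambda)^{1/4}$, and the factor is again bounded. The statement about the band follows from Markov's inequality. ∎

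**Proof of Theorem 4.1(b).** Let $0<h\le1$, to be chosen later, and put $\ell=\Delta h^{-\beta}$. We no longer require $\ell\ge1$. Write $\omega_{y,h}$ for the Cauchy density with centre $y$ and scale $h$.

**Step 1: the hypotheses.** Start with a symmetric stable process with exponent $-c_1|u|^\beta$. For $\beta=2$ this is a Brownian motion. Add an independent compound Poisson process, with one of the Lévy densities
$$\text{(I)}\quad c_0\,\omega_{0,1},\qquad\qquad\text{(II)}\quad c_0\,(\omega_{0,1}+\omega_{y_1,h}+\omega_{y_2,h}).$$
Here $y_1,y_2\notin\overline U$ are fixed and satisfy $y_1+y_2=a$. For small $c_0,c_1$, independent of $h$, both baselines satisfy (A1) and (A2) with $L/2$. Baseline (I) also satisfies (A3) with $L/2$.

Fix a real even Schwartz function $H$ with $H(0)=1$, whose Fourier transform is supported in $\{1\le|u|\le2\}$. For $x'\in D$, add to the Lévy density the perturbation
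$$g(x)=\varepsilon h^\alpha H\big((x-x')/h\big).$$
In case (II) we take $x'=a$. We have $|g|\le C\varepsilon\,\omega_{0,1}$ and $\|g\|_{C^\alpha(U)}\le C\varepsilon$. For $\varepsilon\le\varepsilon_0$, the perturbed law thus lies in $\mathcal P_b$ in case (I) and in $\mathcal P$ in case (II). It also satisfies $\inf_Ds\ge c$.

Since $\int g=0$, we can choose the drift so that the exponent changes by $\int\mathrm e^{\mathrm iux}g(x)\,dx$. The perturbed and baseline densities of $X_\Delta$ are then related by
$$P_g=P_0+E*P_0,\qquad E=\sum_{r\ge1}\frac{\Delta^rg^{*r}}{r!}.$$

**Step 2: removing the compound Poisson factors.** Write $\mathcal I(f,p)=\int f^2/p$. By the Cauchy–Schwarz inequality, $\mathcal I$ is subadditive in the pair $(f,p)$. For the same reason, it does not increase when both arguments are convolved with a probability measure.

Let $\Lambda=\sum_r\pi_r\,\omega^{*r}$ be a compound Poisson law, where $\omega$ is a probability density and the $\pi_r$ are Poisson weights with mean $c_0\Delta$. Pair the term $\pi_r\,f*\omega^{*r}$ with the term $\pi_{r+1}\,(p*\omega)*\omega^{*r}$. This gives
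$$\mathcal I(f*\Lambda,p*\Lambda)\le\sum_{r\ge0}\frac{\pi_r^2}{\pi_{r+1}}\,\mathcal I(f,p*\omega)=\Big(1+\frac1{c_0\Delta}\Big)\mathcal I(f,p*\omega).$$

Let $S$ be the density of the stable part at time $\Delta$. In case (I), apply the last inequality once. In case (II), discard the factor associated with $\omega_{0,1}$, apply the inequality twice, and use $\omega_{y_1,h}*\omega_{y_2,h}=\omega_{a,2h}$. We obtain
$$\chi^2(P_g,P_0)\le\begin{cases}C\Delta^{-1}\,\mathcal I(E*S,\;S*\omega_{0,1})&\text{in case (I),}\\[2pt] C\Delta^{-2}\,\mathcal I(E*S,\;S*\omega_{a,2h})&\text{in case (II).}\end{cases}$$
Put $\varpi(y)=1+(y-x')^2/h^2$. At least half of the mass of $S$ lies in $\{|z|\le C\Delta^{1/\beta}\}$, and $\Delta^{1/\beta}=\ell^{1/\beta}h$. Therefore
$$\frac1{S*\omega_{0,1}}\le C\varpi\ \ \text{in case (I)},\qquad\frac1{S*\omega_{a,2h}}\le C(1+\ell)^{2/\beta}h\,\varpi\ \ \text{in case (II)}.$$

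**Step 3: a Fourier estimate.** Put $B(u)=\varepsilon\Delta h^{\alpha+1}\mathcal FH(hu)$. Then
$$\Theta(u):=\int\mathrm e^{\mathrm iu(y-x')}(E*S)(y)\,dy=\mathrm e^{-c_1\Delta|u|^\beta}\sum_{r\ge1}\frac{\mathrm e^{\mathrm i(r-1)ux'}B(u)^r}{r!}.$$
This function is supported in $\{1/h\le|u|\le2/h\}$. On that set,
$$|B|+h^{-1}|B'|\le C\varepsilon\Delta h^{\alpha+1}\le Ch,\qquad\Delta|u|^{\beta-1}\le C\ell h.$$
Differentiating $\mathrm e^{\mathrm i(r-1)ux'}$ affects only the terms with $r\ge2$, and these carry an extra factor $|B|\le Ch$. Hence
$$|\Theta|+h^{-1}|\Theta'|\le C(1+\ell)\,\mathrm e^{-c_1\ell}\,\varepsilon\Delta h^{\alpha+1}.$$
By Plancherel's identity,
$$\int\varpi\,(E*S)^2=\frac1{2\pi}\int\big(|\Theta|^2+h^{-2}|\Theta'|^2\big)\le C(1+\ell)^2\mathrm e^{-2c_1\ell}\varepsilon^2\Delta^2h^{2\alpha+1}.$$
The Kullback–Leibler divergence $\mathrm{KL}$ between the laws of the full samples is at most $n\chi^2(P_g,P_0)$. Thus
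$$\mathrm{KL}\le\begin{cases}C\varepsilon^2\,Th^{2\alpha+1}\mathrm e^{-c_1\ell}&\text{in case (I),}\\[2pt] C\varepsilon^2\,nh^{2\alpha+2}\mathrm e^{-c_1\ell}&\text{in case (II).}\end{cases}\tag{C.2}$$

**Step 4: conclusion.** Take $h=\kappa h_*$, where $\kappa\in(0,1]$ is fixed and satisfies $c_1\kappa^{-\beta}\ge1+(2\alpha+2)/\beta$. We have $1\le(h_*/h_1)^\beta\le\mathrm e+\lambda$. If $\lambda\ge2$, then $\ell=\kappa^{-\beta}\log(\mathrm e+\lambda)$. Consequently, for all $\lambda$,
$$(h_*/h_1)^{2\alpha+2}\,\mathrm e^{-c_1\ell}\le C/(\mathrm e+\lambda).\tag{C.3}$$

We apply [19, Theorem 2.5], which states the following. Suppose that hypotheses $0,\dots,M$, with $M\ge2$, are pairwise at distance at least $2t$. Suppose also that their divergences from hypothesis $0$ are at most $\varsigma\log M$, where $0<\varsigma<1/8$. Then every estimator has error at least $t$, under one of the hypotheses, with probability at least
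$$\frac{\sqrt M}{1+\sqrt M}\Big(1-2\varsigma-\sqrt{\frac{2\varsigma}{\log M}}\Big).$$
This is at least $1-\tau$ when $\varsigma$ is small and $M$ is large.

Suppose first that $h_1=h_0$, and use (I). For large $T$,
$$\log T\le C\log(1/h_0)\le C\{\log(1/h_*)+\log(\mathrm e+\lambda)\}\le C(\mathrm e+\lambda)\log(1/h).$$
Since $Th_0^{2\alpha+1}=\log T$, (C.2) and (C.3) give $\mathrm{KL}\le C\varepsilon^2\log(1/h)$. Choose $R$ such that $|H(x)|\le\frac12$ for $|x|\ge R$. Take $M\ge c/h$ centres $x'\in D$ spaced $Rh$ apart. The resulting densities and the baseline are pairwise at distance at least $\varepsilon h^\alpha/2$ in $\|\cdot\|_D$. A small fixed $\varepsilon$ gives the assertion.

Suppose next that $h_1=n^{-1/(2\alpha+2)}>h_0$. Then $\mathcal Q=\mathcal P$, and we may use (II). By (C.2) and (C.3), $\mathrm{KL}\le C$ for all $\varepsilon\le\varepsilon_0$. Take the amplitudes $\varepsilon=j\varepsilon_0/M$, $j=0,\dots,M$, where $M$ is a large constant depending on $\tau$. The hypotheses are pairwise at distance at least $\varepsilon_0h^\alpha/M$, and the assertion follows again.

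Finally, the midpoint of a band is an estimator. Its error is at most half the width whenever the band covers $s$. This proves the statement about bands. ∎

**Proof of Corollary 4.2.** (1) The ratio $(h_*/h_0)^\beta=1\vee\{\lambda/\log(\mathrm e+\lambda)\}$ is bounded if and only if $\lambda$ is bounded.

(2) Put $h_n=(\log n/n)^{1/(2\alpha+1+\beta)}$ and write $\Delta=xh_n^\beta$.

- For $x=1$, we have $h_0\asymp h_n$ and $\lambda\asymp1$, so $h_*\asymp h_n$.
- For $x\le1$, we have $h_*\ge h_0\ge ch_n$, because $h_0$ decreases with $T$.
- For $x\ge1$, we have $\log T\asymp\log n$ and $\lambda\asymp x^{1+\beta/(2\alpha+1)}$. Hence $h_*^\beta\ge ch_n^\beta x/\log(\mathrm e+x)\ge ch_n^\beta$.

In the exceptional case, $h_*\ge n^{-1/(2\alpha+2)}$ for every mesh. This order is attained at $\Delta=n^{-1/(2\alpha+2)}\log n$.

(3) Let $p=2+5(2\alpha+1)/\beta$. Let $T'$ be the largest multiple of $\Delta$ not exceeding
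$$T\wedge\big\{\Delta^{-(2\alpha+1)/\beta}\log^{-p}(1/\Delta)\big\}.$$
Use the observations up to time $T'$, and take $m=\lceil(T'\log^2T')^{1/(2\alpha+1)}\rceil$. Conditions (ii) and (iii) of Theorem 3.1 hold with $T'$ in place of $T$. Condition (i) holds because $\Delta m^\beta\le C\log^{-5}(1/\Delta)$ and $\log m\le C\log(1/\Delta)$.

The width of (3.1) is then $O_P\big((T')^{-\alpha/(2\alpha+1)}\log^{3/2}T\big)$. If $T'=T$, the claim follows from $h_*\ge h_0$. Otherwise $\log(1/\Delta)\le C\log T$, so the width is $O_P(\Delta^{\alpha/\beta}\log^CT)$. Since $h_*^\beta\ge c\Delta/\log T$, the claim follows in this case too. ∎
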